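\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\title{A direct proof that flops connect minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We deduce Kawamata's theorem on flops between minimal models from the
minimal model program of Birkar-Cascini-Hacon-McKernan by one
application of the vanishing theorem. The deduction needs neither the
length of extremal rays nor an induction along the flips.
\end{abstract}

By a {\em flop} for a pair $(X,B)$ we mean a flip for some klt pair
$(X,B+D)$ which does not change the pull-back of $K_X+B$ to a common
resolution. As in \cite{BCHM}, varieties are normal and
quasi-projective over $\mathbf{C}$. We give a simpler proof of the
following theorem of Kawamata \cite{flops}:

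\begin{Thm}
Let $(X,B)$ and $(X',B')$ be $\mathbf{Q}$-factorial terminal pairs with
$\mathbf{Q}$-boundaries, projective over $S$, whose log canonical
divisors are nef over $S$. Then every birational map
$\alpha: X \dashrightarrow X'$ over $S$ with $\alpha_*B=B'$ is a
composite of flops.
\end{Thm}

Here is the exact statement to be proved. Put $n=\dim X$, and fix an
integer $k>0$ for which $k(K_X+B)$ is Cartier. Take any effective
$\mathbf{Q}$-divisor $D'$ on $X'$ which is ample over $S$, and let $D$
be its strict transform on $X$. Multiplying both by a small positive
rational number, we arrange that
\[
(X,B+(kn+1)D) \text{ is klt.}
\]
Then $\alpha$ factors as
\[
X = X_0 \dashrightarrow X_1 \dashrightarrow \cdots \dashrightarrow X_t = X',
\]
and the strict transforms $B_i,D_i$ of $B,D$ on $X_i$ have two
properties:

(1) Each $X_{i-1} \dashrightarrow X_i$ is a flip for
$(X_{i-1},B_{i-1}+D_{i-1})$ over $S$.

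(2) All the divisors $K_{X_i}+B_i$ have the same pull-back to a common
resolution.

\medskip

Terminality serves only to show that $\alpha$ is an isomorphism in
codimension $1$. When this is known beforehand, klt is enough.

For threefolds without boundary the theorem goes back to
\cite{crepant} and \cite{Kollar}, and for big boundaries to
\cite{BCHM}~Corollary~1.1.3, which we do not use. Kawamata's general
proof was streamlined by Birkar (\cite{Birkar}~Proposition~3.2 and
Corollary~3.3). Like them, we obtain (1) by running an MMP for
$(X,B+D)$. The difficulty is (2), which they prove one flip at a time.
At each step they find a curve of bounded degree on the extremal ray by
\cite{length}, a theorem which rests on both vanishing and bend and
break. To go on to the next step, they preserve the Cartier index of
$K_X+B$ by the base point free theorem, and they control the
singularities of a second pair with larger boundary.

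We dispense with all of this by comparing each $X_i$ directly with $X$.
The difference of their log canonical divisors is small for a trivial
reason, and Lemma~\ref{gap} shows that a small difference is zero. As
in the earlier proofs, the MMP is a black box; we claim no
simplification of \cite{BCHM} itself.

Lemma~\ref{gap} is a criterion for a nef divisor to descend. Criteria
of this kind are known for generalized pairs \cite{volume}, where they
are derived from the length of extremal rays by a further MMP. Our
proof counts the zeros of an Euler characteristic, a device familiar
from the bound on the index of a Fano manifold and from the rationality
theorem. The closest form of it that we know is Pande's polynomial for
the multiplicities of jumping numbers of an ideal on a smooth variety
(\cite{Pande}~Theorem~3.3).

We quote three results. In the first two, $q: V \to Y$ is a projective
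birational morphism with $V$ smooth.

\medskip

{\em Negativity} (\cite{KM}~Lemma~3.39). If $F$ is a
$\mathbf{Q}$-divisor on $V$ such that $-F$ is $q$-nef and
$q_*F \ge 0$, then $F \ge 0$.

{\em Vanishing} (Kawamata-Viehweg; \cite{KMM}~Theorem~1-2-3). If $N$ is
a $q$-nef $\mathbf{Q}$-divisor on $V$ whose fractional part has simple
normal crossing support, then
$R^iq_*\mathcal{O}_V(K_V+\lceil N \rceil)=0$ for $i>0$.

{\em MMP} (\cite{BCHM}~Corollaries~1.4.1 and 1.4.2). Let $(X,\Delta)$
be a $\mathbf{Q}$-factorial klt pair, projective over $S$, with
$\Delta$ big over $S$. Then some finite sequence of flips and
divisorial contractions for $(X,\Delta)$ over $S$ ends with a minimal
model or a Mori fiber space. The varieties in it are
$\mathbf{Q}$-factorial and projective over $S$, and discrepancies do
not decrease along it (\cite{KM}~Lemma~3.38).

\begin{proof}[Proof of the theorem]
We begin with the standard argument that $\alpha$ is an isomorphism in
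codimension $1$ (cf. \cite{flops}). Canonical divisors are chosen
compatibly on all models. Take a common resolution $\mu: W \to X$,
$\mu': W \to X'$, and put
\[
\Phi=(\mu')^*(K_{X'}+B')-\mu^*(K_X+B).
\]
The coefficient in $\Phi$ of a prime divisor $E$ is the difference of
discrepancies $a(E,X,B)-a(E,X',B')$. It is zero if $E$ is a divisor on
both $X$ and $X'$, because $\alpha_*B=B'$. By terminality it is
positive if $E$ is a divisor on $X'$ only, and negative if $E$ is a
divisor on $X$ only. Thus $\mu'_*\Phi \ge 0$ and $\mu_*\Phi \le 0$.
Since $-\Phi$ is $\mu'$-nef and $\Phi$ is $\mu$-nef, negativity gives
$\Phi=0$. So the last two cases do not occur.

It follows that $D$, hence $B+D$, is big over $S$, and we run the MMP
for $(X,B+D)$ over $S$. The divisor $K_{X'}+B'+D'$ is ample over $S$.
On any model isomorphic to $X'$ in codimension $1$, a multiple of its
strict transform is therefore relatively free outside a closed subset
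of codimension at least $2$. This subset contains every curve in a
negative extremal ray. Hence only flips occur, and we reach a model
$X_t$ on which $K_{X_t}+B_t+D_t$ is nef over $S$.

Let $H$ be a divisor on $X_t$ which is ample over $S$. For a small
rational $\epsilon>0$, both $K_{X_t}+B_t+D_t+\epsilon H$ and its strict
transform on the $\mathbf{Q}$-factorial variety $X'$ are ample over
$S$. They have the same relative section algebra, so
$X_t \dashrightarrow X'$ is an isomorphism. This proves (1).

For (2), fix any $i$ and write $(Y,B_Y,D_Y)=(X_i,B_i,D_i)$. Let
$p: V \to X$ be a projective log resolution of $(X,B)$ such that the
induced map $q: V \to Y$ is a morphism. Put
\[
M=p^*(K_X+B), \qquad A=K_V-M, \qquad F=q^*(K_Y+B_Y)-M.
\]
We have to show that $F=0$. As discrepancies do not decrease in the
MMP, $q^*(K_Y+B_Y+D_Y) \le p^*(K_X+B+D)$. In other words,
\begin{equation}\label{small}
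F \le p^*D-q^*D_Y \le p^*D.
\end{equation}
The next lemma says that a nonzero $F$ cannot be this small.

\begin{Lem}\label{gap}
If $\lceil A-(kn+1)F \rceil \ge 0$, then $F=0$.
\end{Lem}

\begin{proof}
Since $X$ and $Y$ are isomorphic in codimension $1$, the divisor $F$ is
exceptional for both $p$ and $q$. Moreover $-F \equiv_Y M$ is $q$-nef,
so $F \ge 0$ by negativity. Put $A_s=\lceil A-sF \rceil$, and let $L$
be the Cartier divisor $kM$. For integers $s$ and $j$ we have
\[
A_s-jL=K_V+\lceil N \rceil, \quad \text{where} \quad
N=-(kj+1)M-sF \equiv_Y (s-kj-1)M.
\]
The fractional part of $N$ is that of $A-sF$, so its support has simple
normal crossings. By vanishing,
\begin{equation}\label{van}
R^{>0}q_*\mathcal{O}_V(A_s-jL)=0 \quad
\text{for } s \ge kn+1 \text{ and } j \le n.
\end{equation}

Suppose that $F \ne 0$. Let $y$ be the generic point of an irreducible
component of $q(\operatorname{Supp} F)$, and make the base change to
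$\operatorname{Spec}\mathcal{O}_{Y,y}$, keeping the notation. Now $F$
is nonzero and lies over the closed point. There is a largest integer
$m$ with $A_m \ge 0$, and $m \ge kn+1$ by assumption. The effective
divisor $T=A_m-A_{m+1}$ is supported in $\operatorname{Supp} F$, so it
is a projective scheme of dimension less than $n$ over an Artinian
quotient of $\mathcal{O}_{Y,y}$. Hence the Euler characteristic
\[
P(j)=\chi(T,\mathcal{O}_T(A_m-jL)),
\]
computed with lengths, is a polynomial in $j$ of degree less than $n$.
(This is Snapper's theorem, \cite{Kleiman}~I.1, applied to the graded
pieces of the $\mathfrak{m}_y$-adic filtration of $\mathcal{O}_T$.) The
exact sequence
\[
0 \to \mathcal{O}_V(A_{m+1}-jL) \to \mathcal{O}_V(A_m-jL) \to
\mathcal{O}_T(A_m-jL) \to 0
\]
and \eqref{van} give
\[
P(j)=\operatorname{length}\,
\frac{H^0(V,A_m-jL)}{H^0(V,A_{m+1}-jL)} \qquad (0 \le j \le n).
\]

For $j=0$, the function $1$ belongs to the numerator but not to the
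denominator, by the choice of $m$. Thus $P(0)>0$.

For $1 \le j \le n$, let $h \ne 0$ be a rational function in the
numerator, and put $G=\operatorname{div}(h)-jL$, so that
$G+A_m \ge 0$. Since $q_*A_m=\lceil -B_Y \rceil=0$, we have
$q_*G \ge 0$. By the definition of $F$,
\[
G=q^*q_*G+jkF \ge F.
\]
As $G$ is integral, it follows that
\[
G+A_{m+1}=\lceil A-mF+(G-F) \rceil \ge A_m \ge 0,
\]
so $h$ belongs to the denominator. Thus $P(1)=\dots=P(n)=0$, which is
impossible for a nonzero polynomial of degree less than $n$.
\end{proof}

Observe that the Cartier divisor $L$ comes from $X$. Nothing about the
index or the nefness of $K_Y+B_Y$ was needed, and this is why there is
no induction on $i$.

Finally, \eqref{small} and the klt property of $(X,B+(kn+1)D)$ give
\[
\lceil A-(kn+1)F \rceil \ge \lceil A-(kn+1)p^*D \rceil \ge 0.
\]
So $F=0$ by the lemma, and (2) is proved.
\end{proof}

\end{document}
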